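\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dd}{\mathrm d}

\title{\bfseries A Short Proof of the Vertex-Linear Threshold\\
for Tur\'an-Goodness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $H$ strictly $K_{r+1}$-Tur\'an-good if, once $n$ is large, the
Tur\'an graph $T_r(n)$ has more copies of $H$ than any other $K_{r+1}$-free
graph of order $n$. Using cluster expansions, Zhao, Kang and Wang showed that
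this holds whenever $H$ has an edge and $r\ge Cv(H)$, where $C$ is an
unspecified absolute constant.

We give a short, self-contained counting proof of their theorem, with $C=20$.
Every estimate is made in the extremal graph itself, and two local changes then
identify that graph. Independently, we derive their monotonicity theorem for
chromatic polynomials in a few lines from Sokal's bound on chromatic roots.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an-goodness and the counting method}

The generalized Tur\'an number $\ex(n,H,F)$, studied systematically by Alon and
Shikhelman \cite{AlonShikhelman}, is the largest number of copies of $H$ in an
$F$-free graph of order $n$. Write $T_r(n)$ for the balanced complete
$r$-partite graph of order $n$. In the terminology of Gerbner and Palmer
\cite{GerbnerPalmer}, $H$ is \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains
$\ex(n,H,K_{r+1})$ for all large $n$. It is \emph{strictly}
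$K_{r+1}$-Tur\'an-good if, for all large $n$, no other graph does so. The
classical examples are the cliques $K_t$ with $2\le t\le r$, by a theorem of
Zykov \cite{Zykov}.

A conjecture from \cite{GerbnerPalmer} asserts that each graph becomes
Tur\'an-good when $r$ is large enough. It was first confirmed with a polynomial
threshold.

\begin{theorem}[Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek
\cite{MorrisonEtAl}]
If $r\ge300v(H)^9$, then $H$ is $K_{r+1}$-Tur\'an-good.
\end{theorem}

Yang \cite{Yang} lowered the threshold to $4v(H)^3+11v(H)^2$, and Wang, Kang
and Zhao obtained one that is linear in the number of edges.

\begin{theorem}[Wang, Kang and Zhao \cite{WKZ}]
If $e(H)\ge1$ and $r\ge168e(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good.
\end{theorem}

Zhao, Kang and Wang \cite[Theorem~1.3]{ZKW} then showed that $r\ge Cv(H)$
suffices for some absolute constant $C$. Our purpose is to give a simple proof
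of their result, in the following explicit form.

\begin{theorem}\label{thm:main}
If $e(H)\ge1$ and $r\ge20v(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good.
\end{theorem}

The arguments of \cite{MorrisonEtAl,WKZ,Yang} work in a range where most maps
$V(H)\to V(T_r(n))$ preserve all edges. For dense $H$ and $r=O(v(H))$, only an
exponentially small fraction do. The proof in \cite{ZKW} deals with this
through polymer expansions for graphons, for weighted colorings and for the
chromatic polynomial.

We avoid these expansions by measuring every count against the number of copies
of $H$ in an extremal graph $G$, a number that we never evaluate. The main new
step is Lemma~\ref{lem:gain}. It bounds from below the gain from adding any
missing edge to $G$, using only the inequality
$|X\cap Y|\ge|X|+|Y|-|\Omega|$ for $X,Y\subseteq\Omega$. It needs no
minimum-degree hypothesis. On the contrary, the minimum-degree bound, which is a
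substantial part of \cite{ZKW}, is an immediate consequence.

Several other ingredients are borrowed. Greedy extension and Zykov's cloning
operation were applied to this problem in \cite{MorrisonEtAl}. Applying
induction to the graphs $H-u$ and summing over $u$ comes from \cite{WKZ} and is
also used in \cite{ZKW}. Our first local change is a single step of Erd\H{o}s's
degree majorization \cite{Erdos}, with the edge count from F\"uredi's stability
proof \cite{Furedi}. Our second rests on the symmetry used in
\cite[Lemma~2.3]{MorrisonEtAl}. We prove all of these in the forms needed, so
the proof of Theorem~\ref{thm:main} quotes no outside result.

\subsection{Chromatic-polynomial monotonicity}

Let $P_H$ be the chromatic polynomial of $H$. Fadnavis \cite{Fadnavis} showed
that $P_H(x)/x^{v(H)}$ does not decrease from $x-1$ to $x$ when
$x>36\Delta(H)^{3/2}$, and conjectured that a bound linear in $\Delta(H)$ is
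enough. The constant was reduced by Ning and Yang \cite{NingYang}. The
conjecture was settled in \cite[Theorem~1.4]{ZKW}, on the way to the
vertex-linear threshold. Our proof of Theorem~\ref{thm:main} does not need that
result, but it too has a short derivation.

\begin{theorem}\label{thm:chromatic}
If $e(H)\ge1$ and $x\ge50\Delta(H)$ is real, then
\[
\left|\frac{\dd}{\dd x}\log\frac{P_H(x)}{x^{v(H)}}-\frac{e(H)}{x^2}\right|
\le48\,\frac{e(H)\Delta(H)}{x^3}.
\]
Consequently $P_H(x)/x^{v(H)}$ increases strictly in this range.
\end{theorem}

Like the argument of Fadnavis, this derivation starts from Sokal's bound on
chromatic roots \cite{Sokal}, which we quote.

\subsection{Notation and organization}

Graphs are finite and simple. We write $v(G)$, $e(G)$ and $\Delta(G)$ for the
order, size and maximum degree of $G$, and $N_G(x)$ and $d_G(x)$ for the
neighborhood and degree of a vertex $x$. The graph $G^x$ is obtained from $G$
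by joining $x$ to all other vertices.

An \emph{embedding} $H\to G$ is an injection $V(H)\to V(G)$ that takes edges to
edges, and $\inj(H,G)$ is the number of embeddings. The graph with no vertices
has exactly one embedding. Each copy of $H$ gives $|\operatorname{Aut}(H)|$
embeddings, so we may count embeddings in place of copies. An embedding
\emph{contains} the vertices of its image, and it \emph{uses} $xy$ if it maps
an edge of $H$ onto $xy$.

Section~\ref{sec:estimates} contains the counting estimates, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:chromatic}, which is independent of both, treats
Theorem~\ref{thm:chromatic}.

\section{Embedding estimates}\label{sec:estimates}

We fix $r$ and prove Theorem~\ref{thm:main} by induction on $v(H)$. Let $H$
have $h$ vertices and $m\ge1$ edges, with $r\ge20h$. Edgeless graphs are
trivially Tur\'an-good, so we may assume that every graph with fewer than $h$
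vertices is $K_{r+1}$-Tur\'an-good.

In this section and the next, $n$ is sufficiently large in terms of $H$ and
$r$, and $G$ is a $K_{r+1}$-free graph of order $n$ with $\inj(H,G)$ as large
as possible. Put
\[
Z:=\inj(H,G)\ge\inj(H,T_r(n))>0,
\qquad
\mu:=\frac{2mZ}{n^2}.
\]
The estimates below say that one edge is worth about $\mu$ embeddings.

\subsection{Vertex deletion and cloning}

\begin{lemma}\label{lem:deletion}
For every nonempty $S\subseteq V(H)$,
\[
\inj(H-S,G)\le Z\prod_{u\in S}\Bigl(n-\frac{d_H(u)n}{r}-h\Bigr)^{-1}.
\]
In particular, $\inj(H-S,G)$ is at most $\frac98Z/n^2$ if $|S|=2$, and at most
$\frac54Z/n^3$ if $|S|=3$.
\end{lemma}

\begin{proof}
Extend an embedding $H-S\to T_r(n)$ to $H$ one vertex at a time. The image of
$u\in S$ must avoid the fewer than $h$ vertices already taken. For each
neighbor of $u$ already placed, it must also avoid the other vertices in that
neighbor's part, of which there are at most $n/r$. Hence
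\[
\inj(H-S,T_r(n))\prod_{u\in S}\Bigl(n-\frac{d_H(u)n}{r}-h\Bigr)
\le\inj(H,T_r(n))\le Z.
\]
By induction, $\inj(H-S,G)\le\inj(H-S,T_r(n))$. Since $d_H(u)<r/20$, each
factor in the last product is at least $19n/20$ for large $n$. Finally,
$(20/19)^2<9/8$ and $(20/19)^3<5/4$.
\end{proof}

For $u\in V(H)$ and $x\in V(G)$, let $I_u(x)$ count the embeddings $H\to G$
with $u\mapsto x$, and set
\[
R_u(x):=\inj(H-u,G)-I_u(x)\ge0.
\]
Thus $R_u(x)$ counts the embeddings $H-u\to G$ that do not become embeddings
$H\to G$ when $u$ is sent to $x$. Since $Z\le n\inj(H-u,G)$, we have
\begin{equation}\label{eq:rooted}
I_u(x)\ge\frac Zn-R_u(x).
\end{equation}

\begin{lemma}\label{lem:cloning}
Every $x\in V(G)$ satisfies
$\displaystyle\sum_{u\in V(H)}R_u(x)\le\frac{\mu n}{19h}$.
\end{lemma}

\begin{proof}
Let $I=\sum_uI_u(x)$ be the number of embeddings $H\to G$ containing $x$. For
$y\ne x$, delete $x$ and add a nonadjacent twin of $y$. The new graph is
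$K_{r+1}$-free, as no clique contains both twins. We lose $I$ embeddings, and
we gain one for each embedding that contains $y$ but not $x$. By extremality,
at most $I$ embeddings $H\to G$ contain $y$ but not $x$. Summing over $y$ gives
$h(Z-I)\le(n-1)I$, that is, $I\ge hZ/(n+h-1)$.

Lemma~\ref{lem:deletion} with $S=\{u\}$ now gives
\[
\frac nZ\sum_uR_u(x)
\le\sum_u\frac{1}{1-d_H(u)/r-h/n}-\frac{hn}{n+h-1}.
\]
The right-hand side depends only on $H$, $r$ and $n$. As $n\to\infty$, it
tends to
\[
\sum_u\frac{d_H(u)}{r-d_H(u)}<\frac{2m}{19h},
\]
where we used $r-d_H(u)>19h$ and $m\ge1$. So for large $n$ we have
$\sum_uR_u(x)\le2mZ/(19hn)$, as claimed.
\end{proof}

\subsection{Embeddings through a given pair}

\begin{lemma}\label{lem:loss}
Let $x,y,z$ be distinct vertices of $G$.
\begin{enumerate}
\item[(1)] At most $\frac98\mu$ embeddings $H\to G$ use $xy$.
\item[(2)] At most $\frac{5h}{4n}\mu$ embeddings $H\to G^x$ use $xy$ and
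contain $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $2m$ choices for the preimage of $(x,y)$ and, in (2), at most $h$
choices for the preimage of $z$. The rest of $H$ is embedded in
$G^x-x=G-x$. Apply Lemma~\ref{lem:deletion} to the set $S$ of chosen preimages.
\end{proof}

\begin{lemma}\label{lem:gain}
If $x,y$ are distinct nonadjacent vertices of $G$, then at least $\frac34\mu$
embeddings $H\to G+xy$ use $xy$.
\end{lemma}

\begin{proof}
Fix an ordered pair $(u,v)$ with $uv\in E(H)$, and let $\Omega$ be the set of
embeddings $H-\{u,v\}\to G$. Let $X\subseteq\Omega$ consist of those that avoid
$x$ and map $N_H(u)\setminus\{v\}$ into $N_G(x)$. Let $Y\subseteq\Omega$
consist of those that avoid $y$ and map $N_H(v)\setminus\{u\}$ into $N_G(y)$.
Each member of $X\cap Y$ extends to an embedding $H\to G+xy$ with
$(u,v)\mapsto(x,y)$.

An embedding $H\to G$ with $u\mapsto x$ restricts to a member of $X$, and it is
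determined by this restriction and the image of $v$. Hence $|X|\ge I_u(x)/n$,
and likewise $|Y|\ge I_v(y)/n$. Also $|\Omega|\le\frac98Z/n^2$ by
Lemma~\ref{lem:deletion}. Using \eqref{eq:rooted}, we obtain
\[
|X\cap Y|\ge|X|+|Y|-|\Omega|
\ge\frac{7Z}{8n^2}-\frac{R_u(x)+R_v(y)}{n}.
\]
Sum over the $2m$ pairs $(u,v)$. Each vertex of $H$ occurs fewer than $h$ times
in each coordinate. By Lemma~\ref{lem:cloning}, the number of embeddings using
$xy$ is therefore at least
\[
\frac78\mu-\frac hn\sum_{u}\bigl(R_u(x)+R_u(y)\bigr)
\ge\Bigl(\frac78-\frac2{19}\Bigr)\mu\ge\frac34\mu.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:degree}
Every $x\in V(G)$ satisfies $n-d_G(x)\le n/(10h)$.
\end{corollary}

\begin{proof}
Consider the embeddings $H\to G^x$ that are not embeddings into $G$. Each sends
some $u$ to $x$, and its restriction to $H-u$ is counted by $R_u(x)$. So there
are at most $\mu n/(19h)$ of them, by Lemma~\ref{lem:cloning}. By
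Lemma~\ref{lem:gain}, each of the $n-1-d_G(x)$ new edges is the only new edge
used by at least $\frac34\mu$ of them. Thus $n-1-d_G(x)\le4n/(57h)$, which
gives the claim for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The multipartite structure}

\begin{lemma}\label{lem:multipartite}
The graph $G$ is complete multipartite.
\end{lemma}

\begin{proof}
Otherwise the complement of $G$ has a component whose vertex set $Q$ is not
independent in $G$. Choose $x\in Q$ with $d_G(x)$ largest, and put
$W=V(G)\setminus N_G(x)$. Then $x\in W\subseteq Q$, and $|W|\le n/(10h)$ by
Corollary~\ref{cor:degree}.

Form $G'$ from $G$ by deleting all edges inside $W$, say $L$ of them, and
adding all missing edges between $W$ and $N_G(x)$, say $M$ of them. In $G'$ the
set $W$ is independent and $N_G(x)$ spans no $K_r$, so $G'$ is $K_{r+1}$-free.
By the choice of $x$,
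\[
2L+|W|\,d_G(x)-M=\sum_{y\in W}d_G(y)\le|W|\,d_G(x),
\]
so $2L\le M$. Moreover $M>0$, since $M=0$ would force both $W=Q$ and $L=0$,
making $Q$ independent.

By Lemma~\ref{lem:loss}(1), passing to $G'$ destroys at most $\frac98\mu L$
embeddings. Now let $yz$ be an added edge, with $y\in W$. By
Lemma~\ref{lem:gain}, at least $\frac34\mu$ embeddings $H\to G+yz$ use $yz$.
As $G+yz\subseteq G^y$, Lemma~\ref{lem:loss}(2) shows that at most
$|W|\frac{5h}{4n}\mu\le\frac18\mu$ of these contain a vertex of
$W\setminus\{y\}$. The others use no deleted edge. They are therefore
embeddings into $G'$, and $yz$ is the only added edge that they use. It follows
that
\[
\inj(H,G')-Z\ge\frac58\mu M-\frac98\mu L\ge\frac{\mu M}{16}>0,
\]
contrary to the choice of $G$.
\end{proof}

\subsection{Balancing and completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:multipartite}, and since $G$ is $K_{r+1}$-free, $G$ is
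complete $r$-partite, possibly with empty parts. Suppose that two parts $A,B$
satisfy $|A|\ge|B|+2$. Corollary~\ref{cor:degree} gives
$|B|\le|A|\le n/(10h)$. Let $G'$ be the complete $r$-partite graph obtained by
moving a vertex $x$ from $A$ to $B$. Equivalently, $G'$ is $G^x$ with the edges
between $x$ and $B$ removed.

Choose $D\subseteq A\setminus\{x\}$ with $|D|=|A|-|B|-1\ge1$. The two affected
parts have sizes $|B|+1,|B|$ in $G-D$, and sizes $|B|,|B|+1$ in $G'-D$. Thus
$G-D\cong G'-D$, and we need only compare the embeddings that contain a vertex
of $D$.

Passing from $G$ to $G^x$ creates at least $\frac34\mu|D|$ such embeddings, by
Lemma~\ref{lem:gain} applied to the pairs $xy$ with $y\in D$. Passing from
$G^x$ to $G'$ destroys those that use an edge $xy$ with $y\in B$. By
Lemma~\ref{lem:loss}(2), summed over $y\in B$ and $z\in D$, there are at most
$|B||D|\frac{5h}{4n}\mu\le\frac18\mu|D|$ of these. Hence
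\[
\inj(H,G')-Z\ge\frac58\mu|D|>0,
\]
again contrary to the choice of $G$. So no two part sizes differ by more than
one, and $G\cong T_r(n)$. As $G$ was an arbitrary extremal graph, $H$ is
strictly $K_{r+1}$-Tur\'an-good, and the induction is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:chromatic}}\label{sec:chromatic}

Now let $H$ be any graph with $h$ vertices, $m\ge1$ edges and maximum degree
$\Delta$. We quote two results. By Whitney's broken-circuit theorem
\cite{Whitney}, $P_H(x)=\sum_{k=0}^h(-1)^kb_kx^{h-k}$ with $b_0=1$, $b_1=m$ and
$0\le b_k\le\binom mk$. By Sokal's theorem \cite{Sokal}, every complex zero of
$P_H$ has modulus less than $8\Delta$. We combine them through the classical
Borel--Carath\'eodory argument.

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Put $\rho=1/(8\Delta)$. The polynomial $F(w)=w^hP_H(1/w)=1-mw+\cdots$ has no
zero with $|w|\le\rho$. On a neighborhood of this disc it therefore has an
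analytic logarithm $f(w)=\sum_{k\ge1}a_kw^k$, with $a_1=-m$. Since
$|F(w)|\le(1+|w|)^m\le e^{m|w|}$, the function
\[
g(\theta)=m\rho-\operatorname{Re}f(\rho e^{i\theta})
\]
is nonnegative. Its Fourier coefficients are thus bounded in modulus by its
mean $m\rho$. For $k\ge1$ the $k$th coefficient is $-a_k\rho^k/2$, so
$|a_k|\le2m(8\Delta)^{k-1}$.

Let $x\ge50\Delta$ and $t=8\Delta/x\le4/25$. As $F$ is positive on $[0,\rho]$,
the real logarithm of $P_H(x)/x^h$ is $f(1/x)$. Differentiating term by term
gives
\[
\left|\frac{\dd}{\dd x}f(1/x)-\frac m{x^2}\right|
\le\frac{2m}{x^2}\sum_{k\ge2}kt^{k-1}
=\frac{2m}{x^2}\cdot\frac{t(2-t)}{(1-t)^2}
\le\frac{6mt}{x^2}=\frac{48m\Delta}{x^3}.
\]
This is less than $m/x^2$, so the derivative is positive.
\end{proof}

\section{Concluding remarks}

We chose the constant $20$ to keep the arithmetic simple and have not optimized
it. The linear order in Theorem~\ref{thm:main} cannot be lowered. Indeed, for
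$2\le r<h$ no $K_{r+1}$-free graph contains $K_h$, so $K_h$ is not strictly
$K_{r+1}$-Tur\'an-good.

Our argument uses the exact extremality of $G$. We have not considered the
stability statement that is sketched in the closing remarks of \cite{ZKW}.

\begin{thebibliography}{99}

\bibitem{AlonShikhelman}
N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs,
\emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{Erdos}
P.~Erd\H{o}s, On the graph theorem of Tur\'an (in Hungarian),
\emph{Mat. Lapok} 21 (1970), 249--251.

\bibitem{Fadnavis}
S.~Fadnavis, A note on the shameful conjecture,
\emph{European J. Combin.} 47 (2015), 115--122.

\bibitem{Furedi}
Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability
from Szemer\'edi's regularity,
\emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{GerbnerPalmer}
D.~Gerbner and C.~Palmer, Some exact results for generalized Tur\'an problems,
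\emph{European J. Combin.} 103 (2022), 103519.

\bibitem{MorrisonEtAl}
N.~Morrison, J.~Nir, S.~Norin, P.~Rz\k{a}\.zewski and A.~Wesolek,
Every graph is eventually Tur\'an-good,
\emph{J. Combin. Theory Ser. B} 162 (2023), 231--243; arXiv:2208.08499.

\bibitem{NingYang}
B.~Ning and Y.~Yang, On derivatives and higher-order derivatives of chromatic
polynomials, arXiv:2604.13221 (2026).

\bibitem{Sokal}
A.~D.~Sokal, Bounds on the complex zeros of (di)chromatic polynomials and
Potts-model partition functions,
\emph{Combin. Probab. Comput.} 10 (2001), 21--77.

\bibitem{WKZ}
Y.~Wang, L.~Kang and X.~Zhao, Tur\'an-good monotonicity thresholds,
arXiv:2608.17134 (2026).

\bibitem{Whitney}
H.~Whitney, A logical expansion in mathematics,
\emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{Yang}
J.~Yang, Every graph is eventually Tur\'an-good and Tur\'an-stable,
arXiv:2609.29493 (2026).

\bibitem{ZKW}
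X.~Zhao, L.~Kang and Y.~Wang, A vertex-linear threshold for eventually Tur\'an
good and the cluster method, arXiv:2609.25038 (2026).

\bibitem{Zykov}
A.~A.~Zykov, On some properties of linear complexes (in Russian),
\emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
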